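\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Quantum limit of the Peltier effect in NS microcontacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We maximize the heat current out of a normal metal through a short contact
with superconductors over all energy-independent scattering matrices. In
ordinary contacts, clean or disordered, the maximum per mode is of order
$T^3/[h\Delta\ln(\Delta/T)]$. We construct nonmagnetic contacts which instead
come arbitrarily close, at $T\ll\Delta$, to the quantum limit
$j_Q=\pi^2T^2/12h$ per channel of the normal metal. With $k$ superconducting
modes per channel their relative deficit is $\exp(-2\pi\sqrt{2k})$ up to a
power of $k$, and we prove that no short contact has a better exponent at any
bias. One fixed contact with $k=4$ gives more than 98\% of the limit at all
temperatures from $10^{-3}\Delta$ to $0.1\Delta$. We also find the largest
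possible heat current per mode of the NS interface at subgap bias and
$T\rightarrow 0$. It equals $\eta j_Q$, with an explicitly defined constant
$0.962<\eta<0.972$, and is reached at a transparency proportional to
$(T/\Delta)^{1/2}$.
\end{abstract}
\maketitle

\section{Introduction}

A biased contact between a normal metal and a superconductor acts as a heat
pump, because the energy gap $\Delta$ lets only the most energetic electrons
leave the metal \cite{nahum,rmp}. Bardas and Averin \cite{BA} asked how much
heat can be pumped through a given area of the NS interface. They showed that
the Joule heat produced by Andreev reflection sets an optimum barrier
transparency, which they estimated as $(T/\Delta)^{3/2}$ at low temperature
$T$. The corresponding heat current per mode is of order $T^3/h\Delta$.
Andreev heating was later studied in detail in diffusive junctions
\cite{diff}. It can be suppressed with a half-metal \cite{half}, a local
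magnetic field \cite{field}, or a spin filter \cite{filter}. Cioni and Taddei
\cite{CT} removed it without magnetic elements, by destructive interference
between two superconductors with phase difference $\pi$.

The benchmark for such devices is Whitney's bound \cite{whitney}, which is one
half of Pendry's \cite{pendry}: a coherent two-terminal refrigerator extracts
at most
\begin{equation}
j_Q=\frac{\pi^2T^2}{12h} \label{jq}
\end{equation}
per channel (we set $k_B=1$). Reaching it requires a sharp step in the
transmission as a function of energy, for which strongly energy-dependent
scatterers such as chains of quantum dots have been proposed \cite{chain}.
The transparent interferometer of Ref.~\cite{CT} comes within a factor of two
of (\ref{jq}) at $T\simeq0.3\Delta$. As we will see, however, its heat current
falls as $T^{5/2}$ and becomes a vanishing fraction of $j_Q$ at low
temperatures.

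Here the optimization of Ref.~\cite{BA} is extended from the transparency of
one barrier to the whole scattering matrix of a short contact.
Section~\ref{sec:arb} gives two upper bounds that hold for any geometry,
disorder, spin dependence and superconducting phases. One limits the heat
current per mode of the interface to about half of what channel counting
allows. The other limits how closely a given number of modes can approach
(\ref{jq}). Section~\ref{sec:ord} treats ordinary contacts and finds a
logarithmic correction to the estimate of Ref.~\cite{BA}.
Section~\ref{sec:opt} constructs contacts which show that both bounds are
sharp.

\section{Arbitrary contacts} \label{sec:arb}

We keep the physical assumptions of Ref.~\cite{BA}. Transport is elastic, the
electrodes are in equilibrium at the same temperature, and the order parameter
is constant up to the interface. The normal electrode is biased at voltage $V$
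and is attached through $n$ channels, with spin directions counted separately.
There may be several grounded superconducting electrodes with the same gap and
arbitrary phases. Together they have $M$ spin-degenerate modes, so that $M$
measures the area of the NS interface. Everything between the electrodes is
described by a unitary matrix $S$ of size $n+2M$. The contact is short, which
means that $S$ does not depend on energy. No other condition is placed on $S$.
We take $T\le\Delta/2$ throughout.

The heat current follows from standard scattering theory \cite{BTK,been}. In
electron-hole space the scattering matrix is ${\rm diag}(S,S^*)$. Let $r$ and
$\rho$ be its reflection blocks on the normal and superconducting sides, and
$t$, $t'$ its transmission blocks towards and away from the superconductors.
The ideal interface reflects with the matrix $aU$, where
\begin{equation}
U=\begin{pmatrix}0&\Lambda\\ \Lambda^\dagger&0\end{pmatrix},\qquad
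a=\frac1\Delta\begin{cases}
\epsilon-{\rm sign}(\epsilon)\sqrt{\epsilon^2-\Delta^2},&|\epsilon|>\Delta,\\
\epsilon-i\sqrt{\Delta^2-\epsilon^2},&|\epsilon|<\Delta,\end{cases}
\end{equation}
and $\Lambda=-\Lambda^T$ equals $i\sigma_ye^{i\phi}$ in a mode with
superconducting phase $\phi$. Summation of multiple reflections gives the
$2n\times2n$ reflection matrix seen from the normal metal:
\begin{equation}
R(a)=r+a\,t'U(1-aK)^{-1}t,\qquad K=\rho U . \label{R}
\end{equation}
The wave incident on the superconductors is $(1-aK)^{-1}t$ times the incoming
wave, and a fraction $|a|^2$ of its flux returns. Flux conservation therefore
reads
\begin{equation}
1-R^\dagger R=X^\dagger X,\qquad X=(1-|a|^2)^{1/2}(1-aK)^{-1}t. \label{X}
\end{equation}

Write $\|Y\|^2={\rm Tr}\,Y^\dagger Y$. Summed over channels, the probability
of Andreev reflection is $A=\|R_{eh}\|^2$, and that of quasiparticle
transmission is $Q=n-\|R_{ee}\|^2-A$. With Pauli matrices $\tau$ in
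electron-hole space, eq.~(\ref{R}) gives $\tau_zR(a)\tau_z=R(-a)$ and
$\tau_xR(a)^*\tau_x=R(-a^*)$, where $-a^*(\epsilon)=a(-\epsilon)$. Inside the
gap $R$ is unitary, so that $Q=0$ and $\|R_{eh}\|=\|R_{he}\|$. Outside the gap
$a$ is real. It follows that $A$ and $Q$ are even in $\epsilon$, and that
\begin{equation}
Q=\tfrac12{\rm Tr}\,(1-R^\dagger R),\qquad 0\le Q\le n. \label{Q}
\end{equation}

With the Fermi function $f$, the heat current out of the normal metal is
\begin{equation}
J=\frac1h\int d\epsilon\,(\epsilon-eV)\big\{Q\,[f(\epsilon-eV)-f(\epsilon)]
+A\,[f(\epsilon-eV)-f(\epsilon+eV)]\big\}.
\end{equation}
It is even in $V$, so we take $V\ge0$. Introduce
\[
x=\frac{\epsilon-\Delta}{T},\qquad u=\frac{eV-\Delta}{T},\qquad
w(y)=\frac{y}{e^y+1}.
\]
Since $A$ and $Q$ are even,
\begin{equation}
J=\frac{T^2}{h}\int_0^\infty dx\,w(x-u)\,Q-J_A-J_0, \label{J}
\end{equation}
where
\[
J_A=\frac{eV}{h}\int d\epsilon\,A\,[f(\epsilon-eV)-f(\epsilon+eV)],\qquad
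J_0=\frac{T^2}{h}\int_0^\infty dx\,Q\left[2w\Big(\frac\epsilon T\Big)
-w\Big(\frac{\epsilon+eV}{T}\Big)\right].
\]
The Andreev heating $J_A$ is nonnegative. The function $w(y)$ decreases for
$y\ge2$, and hence
\begin{equation}
0\le J_0\le 3\,(1+\Delta/T)\,e^{-\Delta/T}\,nj_Q . \label{J0}
\end{equation}
Since $\int_0^\infty w\,dy=\pi^2/12$, eq.~(\ref{J}) contains the known bound
$J\le nj_Q$.

Below, $\langle\dots\rangle$ is the average over $x>0$ with weight
$12w(x)/\pi^2$. Its moments are
$\langle x^p\rangle=(12/\pi^2)(1-2^{-1-p})\Gamma(2+p)\zeta(2+p)$, in particular
\begin{equation}
\langle x\rangle=2.19229,\quad \langle x^{1/2}\rangle=1.40164,\quad
\langle x^{-1/2}\rangle=0.82446,\quad \langle x^{-1}\rangle=0.84277.
\label{mom}
\end{equation}
Above the gap we also use the variables
\[
s=\frac{1-a^2}{1+a^2}=\sqrt{1-\Delta^2/\epsilon^2},\qquad
z=\frac{\Delta}{2T}\,s^2=x\,\frac{1+xT/2\Delta}{(1+xT/\Delta)^2}.
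\]
At low temperatures $z$ approaches $x$. In general,
\begin{equation}
1\le x/z\le\min\{(1+xT/\Delta)^2,\;2+x\},\qquad 0<dz/dx\le1. \label{xz}
\end{equation}

To go beyond $J\le nj_Q$ we need to know which functions $Q(\epsilon)$ a short
contact can produce. We derive three restrictions, all for $\epsilon>\Delta$.
Unitarity of $S$ gives $tt^\dagger=1-KK^\dagger$. Direct multiplication then
shows that
\[
XX^\dagger=1-ZZ^\dagger,\qquad Z=(1-aK)^{-1}(K-a).
\]
The matrices $X^\dagger X$ and $XX^\dagger$ have the same nonzero eigenvalues,
so that
\begin{equation}
2Q=4M-\|Z\|^2,\qquad |\det R|=|\det Z|. \label{Z}
\end{equation}
Because $K$ anticommutes with $\tau_z$, its eigenvalues form pairs
$\pm\kappa_j$, $j=1,\dots,2M$, with $|\kappa_j|\le1$. Let $\alpha_j$ and
$\beta_j$ be the squared moduli of the corresponding eigenvalues
$(\pm\kappa_j-a)/(1\mp a\kappa_j)$ of $Z$. Put
$p_j=(1-\kappa_j^2)/(1+\kappa_j^2)$ and $s_j=|p_j|\in[0,\infty]$, and define
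\[
b(s,s')=\frac{|s-s'|}{s+s'}=e^{-g(\ln(s/s'))},\qquad
g(\xi)=\ln\coth\frac{|\xi|}{2},\qquad
\int_{-\infty}^\infty g\,d\xi=\frac{\pi^2}{2}.
\]
Then
\[
\alpha_j\beta_j=\frac{|s-p_j|^2}{|s+p_j|^2}\ge b^2(s,s_j),\qquad
(1-\alpha_j)(1-\beta_j)=
\frac{(1-a^2)^2(1-|\kappa_j|^2)^2}{|1-a^2\kappa_j^2|^2}\le4s^2 .
\]

By Schur's inequality, $\|Z\|^2\ge\sum_j(\alpha_j+\beta_j)$. The identity
$2-\alpha-\beta=1-\alpha\beta+(1-\alpha)(1-\beta)$ now turns (\ref{Z}) into
the first restriction:
\begin{equation}
Q\le\frac12\sum_{j=1}^{2M}\big[1-b^2(s,s_j)\big]+4Ms^2 . \label{c1}
\end{equation}

Next, $1-Q/n$ is the arithmetic mean of the $2n$ eigenvalues of
$R^\dagger R$. It is at least their geometric mean, so that
$1-Q/n\ge|\det R|^{1/n}\ge\prod_jb(s,s_j)^{1/n}$. Integrating the logarithm,
we obtain the second restriction:
\begin{equation}
\int_0^1\frac{ds}{s}\,\ln\frac{1}{1-Q/n}\le\pi^2\,\frac Mn . \label{c2}
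\end{equation}
This is an analog of the Bode--Fano limit on broadband impedance matching
\cite{fano}.

Finally, let $\sigma=(1-a)/(1+a)=[(\epsilon-\Delta)/(\epsilon+\Delta)]^{1/2}$.
Substitution of $1-aK=\frac12(1+a)[\sigma(1+K)+1-K]$ into (\ref{X}) gives
\[
\frac Q\sigma=2\,{\rm Tr}\;t^\dagger\big[\sigma^2(1+K)(1+K^\dagger)
+2\sigma(1-KK^\dagger)+(1-K)(1-K^\dagger)\big]^{-1}t .
\]
All three matrices in the brackets are nonnegative, so $Q/\sigma$ does not
increase with energy. Since $\sigma/\sqrt x$ decreases, the third restriction
is
\begin{equation}
Q/\sqrt x\ \ \mbox{is a nonincreasing function of $x$.} \label{c3}
\end{equation}
Thus the transmission can have a sharp upward step only at the gap edge.

Equation (\ref{c3}) limits the useful voltages. Regard $Q$ as a function of
$x$. For $u>0$ we have $w(x-u)Q(x)\le w(x-u)Q(u)\sqrt{x/u}$ on both sides of
$x=u$. Concavity of the square root and the inequality $|w(-y)|\ge y/2$ for
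$y\ge0$ give
\[
\int_0^\infty dx\,w(x-u)\sqrt x\le
\frac{\pi^2}{12}\sqrt{u+\langle x\rangle}-\frac{2}{15}u^{5/2},
\]
which is negative for $u\ge3$. No short contact cools at
$eV\ge\Delta+3T$, and from now on $u<3$.

We can now bound the heat current per mode of the interface. Equation
(\ref{c1}) implies $Q\le M(1+8xT/\Delta)$. Dropping the negative terms in
(\ref{J}), we find
\begin{equation}
J\le Mj_Q\,(1+42\,T/\Delta)\qquad\mbox{for all $V$.} \label{area0}
\end{equation}
Counting the $2M$ channels of the interface would give only $2Mj_Q$.

For $u\le0$ the constant can be made exact. We have
$1-b^2(s,s_j)={\rm sech}^2[\frac14\ln(z/z_j)]$, where $z_j=s_j^2\Delta/2T$.
The derivative of this function with respect to $\ln z$ is less than $1/5$ in
magnitude. By (\ref{xz}), replacing $z$ with $x$ changes it by at most
$0.4\,xT/\Delta$, and (\ref{c1}) becomes
\[
Q\le\frac12\sum_{j=1}^{2M}{\rm sech}^2\Big[\frac14\ln\frac{x}{z_j}\Big]
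+8.4\,M\,\frac{xT}{\Delta}.
\]
For $u\le0$ we have $|\ln(x/z_j)|\ge|\ln[(x-u)/(z_j-u)]|$. We insert this into
(\ref{J}), take $x-u$ as the integration variable, and extend its range to the
whole positive axis. The result is
\begin{equation}
J\le Mj_Q\,(\eta+19\,T/\Delta)\quad\mbox{for $eV\le\Delta$},\qquad
\eta=\max_{\gamma>0}\Big\langle\frac{4\sqrt{\gamma x}}
{(\sqrt\gamma+\sqrt x)^2}\Big\rangle . \label{area}
\end{equation}

The constant $\eta$ can be bracketed with the moments (\ref{mom}). Let
$m_1=\langle x^{1/2}\rangle\langle x^{-1/2}\rangle=1.1556$ and
$m_2=\langle x\rangle\langle x^{-1}\rangle=1.8476$. The averaged quantity in
(\ref{area}) is $1/[1+W(x,\gamma)]$, with
$W(x,x')=(\sqrt x-\sqrt{x'})^2/(4\sqrt{xx'})$. The choice
\[
\gamma=\gamma_0\equiv\langle x^{1/2}\rangle/\langle x^{-1/2}\rangle=1.700
\]
gives $\eta\ge1-\langle W\rangle=1-(\sqrt{m_1}-1)/2>0.962$.

For the opposite estimate, note that $1/[1+W(x,x')]$ is the squared scalar
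product of the unit vectors $e_x$ and $e_{x'}$ in $L^2(0,\infty)$, where
$e_x(y)=(4x)^{1/4}e^{-y\sqrt x}$. Hence $\eta$ does not exceed the largest
eigenvalue of the operator $\langle e_xe_x^\dagger\rangle$, and $\eta^2$ does
not exceed the trace of its square. That trace is the average of $1/(1+W)$
over independent $x$ and $x'$. In this double average
$\langle W\rangle=(m_1-1)/2$ and $\langle W^2\rangle=(m_2-4m_1+3)/8$. The
Cauchy--Schwarz inequality gives
$\langle W/(1+W)\rangle\ge\langle W\rangle^2/\langle W+W^2\rangle>0.057$.
Therefore
\begin{equation}
0.962<\eta<0.972 . \label{eta}
\end{equation}

Our second bound concerns the distance from the quantum limit. For $M\ge n$
define
\[
\delta=1-\frac{J}{nj_Q},\qquad k=\frac Mn,\qquad L=\pi\sqrt{k/2}>2.2,\qquad
q=\frac Qn .
\]
With $u_\pm=\max(\pm u,0)$, eq.~(\ref{J}) gives
\begin{equation}
\frac{\pi^2}{12}\,\delta\ge\int_0^{u_-}\!dy\,w(y)
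+\int_0^{u_+}\!dx\,|w(x-u)|\,q+\int_{u_+}^\infty\!dx\,w(x-u)(1-q).
\label{three}
\end{equation}
All three terms are nonnegative. Put $z_*=e^{-2L}/2$ and consider three ranges
of the bias.

(i) If $u<-1$, the first term exceeds $1/[2(e+1)]>0.13$.

(ii) If $z_*/2<u<3$, we use (\ref{c3}). When $q(u)\ge1/2$, the second term is
at least $\frac14\int_0^u(u-x)\sqrt{x/u}\,dx=u^2/15$. When $q(u)<1/2$, we have
$q<2^{-1/2}$ for $u<x<2u$, and the third term is at least
$(1-2^{-1/2})u^2/[2(e^3+1)]>u^2/150$. In both cases the sum exceeds
$e^{-4L}/2400$.

(iii) If $-1\le u\le z_*/2$, we keep only the interval $z_*\le z\le1/2$ in the
third term. There $z\le x\le1$, because $z\ge5/9$ at $x=1$. Thus
$z/2\le x-u\le2$ and $w(x-u)\ge z/[2(e^2+1)]$. Since $dx\ge dz=2z\,ds/s$, the
third term is at least
\[
\frac{1}{e^2+1}\int\frac{ds}{s}\,z^2(1-q).
\]
In the variable $\ln s$ the interval has length $L$. The mean of $\ln z^2$
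over it is $-\ln4-2L$. By (\ref{c2}), the mean of $\ln(1-q)$ is at least
$-\pi^2k/L=-2L$. Jensen's inequality shows that the third term is at least
$Le^{-4L}/[4(e^2+1)]>0.06\,e^{-4L}$.

Combining the three cases, we conclude that every short contact with $M\ge n$,
at every bias, obeys
\begin{equation}
\delta\ge\frac{1}{2000}\exp\big(-2\pi\sqrt{2M/n}\,\big). \label{lower}
\end{equation}

\section{Ordinary contacts} \label{sec:ord}

We call a contact ordinary if its scattering is spin-independent and
time-reversal invariant and there is only one superconducting phase. This
class includes the clean and disordered contacts of Ref.~\cite{BA}. The polar
decomposition of $S$ splits such a contact into at most $M$ independent modes,
each with its own transparency $D$ \cite{been}. For one channel \cite{BTK},
\begin{gather*}
A=\frac{D^2}{D^2+4(1-D)(1-\epsilon^2/\Delta^2)},\qquad|\epsilon|<\Delta,\\
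A=\frac{D^2(1-s^2)}{[D+(2-D)s]^2},\qquad
Q=\frac{2Ds\,(2-D+Ds)}{[D+(2-D)s]^2},\qquad|\epsilon|>\Delta .
\end{gather*}
It is enough to optimize one channel. In this section $T/\Delta$ is small, and
$C_i$ are positive numerical constants.

The bracket $D+(2-D)s$ is at least $2s$ and at least $s(2-D+Ds)$, so
$Q\le D/s$. By (\ref{xz}), the first term in (\ref{J}) is then at most
$C_1D(\Delta T^3)^{1/2}/h$ for $u<3$. If
$eV<\epsilon_1\equiv\Delta-(\Delta T)^{1/2}$, this term is exponentially small
in $(\Delta/T)^{1/2}$, and such voltages can be disregarded. For
$eV\ge\epsilon_1$,
\[
J_A\ge\frac{\epsilon_1}{3h}\int_{-\epsilon_1}^{\epsilon_1}d\epsilon\,A .
\]
Inside the gap $A\ge D^2/4$, so cooling requires $D<C_2(T/\Delta)^{3/2}$. For
such $D$ we have $A\ge D^2/[5(1-\epsilon^2/\Delta^2)]$ in the whole range of
integration, and the integral is logarithmically large. Hence
\begin{equation}
hJ\le C_1D(\Delta T^3)^{1/2}-C_3D^2\Delta^2\ln(\Delta/T). \label{o1}
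\end{equation}

Conversely, take $eV=\Delta$ and $D\le(T/\Delta)^{3/2}$. Then $Q\ge D/2s$ for
$x\ge1$, and $A\le\min\{1,\,D^2\Delta^2/(2|\epsilon^2-\Delta^2|)\}$ at all
energies. Integration gives
\begin{equation}
hJ\ge C_4D(\Delta T^3)^{1/2}-C_5D^2\Delta^2\ln(1/D)-hJ_0 . \label{o2}
\end{equation}
We maximize (\ref{o1}) over $D$, and evaluate (\ref{o2}) at a small fixed
multiple of the maximizing $D$. The two results agree up to a constant factor,
so the optimum transparency and the largest heat current per mode scale as
\begin{equation}
D_{\rm opt}\sim\frac{(T/\Delta)^{3/2}}{\ln(\Delta/T)},\qquad
J_{\max}\sim\frac{T^3}{h\Delta\ln(\Delta/T)} . \label{ord}
\end{equation}
The logarithm, absent from the estimate of Ref.~\cite{BA}, comes from the
growth of Andreev reflection towards the gap edge. No choice of geometry or
disorder lets an ordinary contact exceed (\ref{ord}).

\section{Optimal contacts} \label{sec:opt}

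The building block of our contacts is the transparent interferometer of Cioni
and Taddei \cite{CT}. A single-mode wire is joined to two superconductors with
phases $0$ and $\pi$ by a splitter with the scattering matrix
\[
\frac12\begin{pmatrix}0&\sqrt2&\sqrt2\\ \sqrt2&1&-1\\ \sqrt2&-1&1\end{pmatrix},
\]
in which the first port is the wire. An electron from the wire enters the two
branches in the even combination. Andreev reflection turns it into a hole in
the odd combination, which the splitter reflects completely. A second Andreev
reflection restores the even electron, and it leaves through the wire. The
block is thus a mirror that returns electrons with amplitude $a^2$ and never
converts them into holes.

We now connect one mode of the normal electrode to $k$ arms, each ending in
such a mirror. All mirrors can use the same two superconductors. The arms meet
at a star junction with the scattering matrix $2vv^T-1$, where
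$v=(v_0,v_1,\dots,v_k)$ is a real unit vector and port $0$ leads to the normal
electrode. Arm $l$ has the transmission amplitude $ie^{i\chi_l/2}$ in both
directions, and so returns an electron with amplitude
$\lambda_l=-e^{i\chi_l}a^2$. The matrix $S$ of the whole structure is unitary,
symmetric, and independent of spin and energy. Copies in parallel give any
even $n$, with $M=kn$. Since no mirror converts electrons into holes, $A=0$ at
all energies.

Let $I_l$ be the amplitudes entering the star, and let $\Sigma=\sum_lv_lI_l$.
The outgoing amplitudes are $2v_l\Sigma-I_l$, so the mirrors impose
$I_l=2\lambda_lv_l\Sigma/(1+\lambda_l)$ for $l\ge1$. Solving for $\Sigma$, we
get
\begin{equation}
R_{ee}=\frac{1-Y}{1+Y},\qquad
Y=\sum_{l=1}^k\frac{v_l^2}{v_0^2}\,\frac{1-\lambda_l}{1+\lambda_l}
=\sum_{l=1}^k\frac{v_l^2}{v_0^2}
\left[\frac{1+\omega_l^2}{s-i\omega_l}-i\omega_l\right], \label{Y}
\end{equation}
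where $\omega_l=\tan(\chi_l/2)$.

This structure can be made perfectly transparent at any $k$ prescribed
energies above the gap. The argument is that of Foster's synthesis of lossless
circuits \cite{foster}. Choose any positive $s_1,\dots,s_k$ and let
\[
P(s)=\prod_{j=1}^k\frac{s-s_j}{s+s_j}.
\]
The rational function $(1-P)/(1+P)$ has $k$ poles and vanishes at infinity. On
the imaginary axis $P(i\omega)=\exp[2i\sum_j{\rm arccot}(\omega/s_j)]$, and
the sum decreases from $k\pi$ to $0$ as $\omega$ runs over the real line. All
the poles therefore lie at points $i\omega_l$, placed symmetrically about
zero. Their residues $2/P'(i\omega_l)=[\sum_js_j/(s_j^2+\omega_l^2)]^{-1}$ are
positive. We fix the phases and couplings of the arms by
\begin{equation}
\sum_{j=1}^k{\rm arccot}\frac{\omega_l}{s_j}=\pi\Big(l-\frac12\Big),\qquad
\frac{v_0^2}{v_l^2}=(1+\omega_l^2)\sum_{j=1}^k\frac{s_j}{s_j^2+\omega_l^2}.
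\label{design}
\end{equation}
The constant terms in (\ref{Y}) cancel by symmetry, and the poles and residues
match. Hence $Y=(1-P)/(1+P)$, which means that $R_{ee}=P$ and $Q=n(1-P^2)$. At
$eV=\Delta$, eq.~(\ref{J}) becomes
\begin{equation}
\delta=\langle P^2\rangle+\frac{J_0}{nj_Q}. \label{dP}
\end{equation}
It remains to choose the zeros $s_j$.

The case $k=1$, $s_1=1$ is the transparent interferometer itself. It has
$Q\le4ns\le4n(2xT/\Delta)^{1/2}$. Since cooling requires $u<3$, its heat
current at any bias is below $13\,(T/\Delta)^{1/2}nj_Q$, which vanishes as
$T^{5/2}$.

For $k=1$ and $s_1<1$, the star is simply a barrier of transparency
$D=4s_1/(1+s_1)^2$, and the contact belongs to the family of partly reflecting
splitters introduced in Ref.~\cite{CT}. At low temperatures the barrier
increases the heat current. Indeed, take $s_1=(2\gamma T/\Delta)^{1/2}$, with
the $\gamma$ that maximizes (\ref{area}). As $T\rightarrow0$ we have
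$z\rightarrow x$, and $\langle P^2\rangle\rightarrow1-\eta$ by dominated
convergence. Since $M=n$, the bound (\ref{area}) is attained. Additional
normal channels can be left disconnected, so for every even $M$ and $n\ge M$,
\begin{equation}
\lim_{T\rightarrow0}\;\max_{S,\;eV\le\Delta}\;\frac{J}{Mj_Q}=\eta .
\label{main1}
\end{equation}
The simple choice $\gamma=\gamma_0$, or $D\simeq7.4\,(T/\Delta)^{1/2}$, already
gives more than $0.962\,Mj_Q$. By (\ref{area0}), voltages above the gap can
improve on it by at most 4\% in this limit. The heat current density
(\ref{main1}) exceeds the ordinary optimum (\ref{ord}) by a factor of order
$(\Delta/T)\ln(\Delta/T)$.

More arms bring each normal channel closer to the quantum limit. For $k=2$,
\begin{equation}
P=\frac{c-c_0}{c+c_0},\qquad c=\frac{s^2+s_1s_2}{2s\sqrt{s_1s_2}}\ge1,\qquad
c_0=\frac{s_1+s_2}{2\sqrt{s_1s_2}} . \label{two}
\end{equation}
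Take $s_1s_2=2\gamma_0T/\Delta$ and $c_0=\sqrt{m_1}$. As $T\rightarrow0$,
$c\rightarrow(\sqrt{x/\gamma_0}+\sqrt{\gamma_0/x})/2$. By (\ref{mom}), this
function has mean $c_0$ and variance $0.0250$. Hence
$\langle P^2\rangle\le\langle(c-c_0)^2\rangle/(1+c_0)^2<0.006$. Two arms thus
give more than 99.4\% of the quantum limit, whereas by (\ref{area}) no contact
with $M\le n$ reaches 97.2\% at subgap bias as $T\rightarrow0$.

The contact need not be retuned as the temperature changes. Let $s_j=4^{1-j}$.
Between two neighboring zeros, $|P|$ is bounded by their two factors alone.
Equation (\ref{two}) with $1\le c\le c_0=5/4$ then gives $P^2\le1/81$ for all
$s_k\le s\le1$. The remaining energies, $0<x<x_k$, contribute at most
$3x_k^2/\pi^2$ to $\langle P^2\rangle$, because $w(x)\le x/2$. For $k=4$ we
have $x_k<1.23\times10^{-4}\Delta/T$. Adding the term (\ref{J0}), we find that
this one contact, at the fixed bias $eV=\Delta$, has
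\begin{equation}
J>0.98\,nj_Q\qquad\mbox{for all}\quad10^{-3}\Delta\le T\le0.1\Delta .
\label{wide}
\end{equation}
At the lower end of this range the transparent interferometer gives less than
$0.42\,nj_Q$.

Finally, we show that the exponent in (\ref{lower}) is exact. We use the
square-root spacing of zeros known from rational approximation theory
\cite{approx}. With $L=\pi\sqrt{k/2}$ as before, let
\begin{equation}
s_j=s_0\,e^{\xi_j},\qquad\xi_j=\pi\sqrt{j/2},\qquad
z_0\equiv\frac{\Delta}{2T}s_0^2=4L^3e^{-2L}. \label{zeros}
\end{equation}
Put $\xi=\ln(s/s_0)$, so that $-\ln|P|=\sum_{j=1}^kg(\xi-\xi_j)$. Consider
first $z_0\le z\le4L$, that is, $0\le\xi\le L-\ln L$.

As a function of a continuous variable $j\in[0,k]$, the term $g(\xi-\xi_j)$
increases up to the point where $\xi_j=\xi$ and decreases after it. The sum is
therefore at least the integral over $[0,k]$, minus the integral over the unit
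interval between consecutive integers that contains this point. We have
$dj=(4\xi_j/\pi^2)\,d\xi_j$, and $g(y)\le3e^{-y}$ for $y\ge\ln L$. Comparison
with the integral over the whole line, which equals $2\xi$, gives
\[
\frac{4}{\pi^2}\int_0^Ld\xi'\,\xi'g(\xi-\xi')\ge
2\xi-\frac{12}{\pi^2}(L+1)\,e^{\xi-L}\ge2\xi-2 .
\]
The density $dj/d\xi_j$ does not exceed $\nu=4L/\pi^2$, and
$g(y)\le\ln(1+2/|y|)$. The omitted unit interval thus contributes at most
\[
\nu\int_{|y|<1/(2\nu)}g(y)\,dy\le1+\ln(1+4\nu).
\]
Together these estimates give $-\ln|P|\ge2\xi-3-\ln(1+4\nu)$. Since
$e^{-4\xi}=(z_0/z)^2$,
\begin{equation}
P^2\le\frac{\theta}{z^2},\qquad
\theta=e^6(1+4\nu)^2z_0^2=O(L^8e^{-4L}). \label{Pb}
\end{equation}
For $z<z_0$ this holds trivially, because $P^2\le1$.

By (\ref{xz}), $z\ge x/(2+x)$, and the energies with $z>4L$ have $x>4L$.
Therefore
\[
\frac{\pi^2}{12}\langle P^2\rangle\le
\int_0^\infty dx\,w(x)\min\Big\{1,\frac{\theta(2+x)^2}{x^2}\Big\}
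+(4L+1)e^{-4L}.
\]
Split the integral at $x=e^{-2L}$ and $x=1$. The three parts are
$O(e^{-4L})$, $O(\theta L)$ and $O(\theta)$, so that
$\langle P^2\rangle=O(L^9e^{-4L})$ uniformly in $T$.

Let $\delta_{\min}$ be the smallest deficit over all voltages and all short
contacts with $n$ channels and $M=kn$ modes, where $n$ is even and $k$ is a
positive integer. Equations (\ref{lower}), (\ref{dP}) and (\ref{J0}) give our
main result:
\begin{equation}
\frac{1}{2000}\,e^{-2\pi\sqrt{2k}}\;\le\;\delta_{\min}\;\le\;
C\,k^{9/2}e^{-2\pi\sqrt{2k}}+3\Big(1+\frac\Delta T\Big)e^{-\Delta/T}.
\label{main2}
\end{equation}
It holds for all $T\le\Delta/2$, with an absolute constant $C$. In particular,
at $T\rightarrow0$ the number of superconducting modes per channel that is
necessary and sufficient for a small deficit $\delta$ is asymptotically
$\ln^2(1/\delta)/(8\pi^2)$.

\section{Conclusion}

We have optimized the Peltier heat current over all short NS contacts at low
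temperatures. In ordinary contacts Andreev heating restricts it to the order
of $T^3/[h\Delta\ln(\Delta/T)]$ per mode. When the scattering matrix and the
phases are free, the maximum per mode of the interface is of order $T^2/h$,
with the exact subgap coefficient (\ref{main1}). The quantum limit per channel
of the normal metal can be approached although the scatterer has no energy
scale of its own, and eq.~(\ref{main2}) gives the number of modes required.
Two quantities remain undetermined: the power of $k$ in that equation, and the
last 4\% of the coefficient per interface mode in the window
$\Delta<eV<\Delta+3T$.

For aluminum, with $\Delta\simeq2.1$~K, the range (\ref{wide}) extends from
about 2~mK to 210~mK, and $j_Q\simeq2.4$~fW at 100~mK. These numbers refer to
the ideal model. It neglects subgap states, the finite dwell time in the
contact, and nonequilibrium in the superconductor, which can change the
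cooling power in either direction \cite{noneq}. The construction also relies
on the symmetry of the splitters. By eq.~(\ref{J}), the residual probability of
Andreev reflection per channel, averaged over the gap, has to be small
compared with $(T/\Delta)^2$, a demanding condition at the lowest
temperatures. The upper bounds of Sec.~\ref{sec:arb} do not depend on any such
symmetry.

\end{document}
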